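# A short proof of DeSantis's isomorphism theorem for algebras generated by left invertibles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak A_T$ be the norm-closed algebra generated by an analytic left invertible operator $T$ of Fredholm index $-1$ and its Moore–Penrose inverse. DeSantis's main theorem states that every bounded isomorphism between two such algebras is implemented by a similarity. We give a self-contained proof in under a page, and a few more lines remove the boundedness assumption. The original proof relies on the assertion that $\mathfrak A_T$ contains all compact operators. We show that this assertion can fail, so our proof also closes a gap.

## 1. Introduction

Hilbert spaces are complex, and inner products are linear in the first variable. An *isomorphism* of algebras is a linear, multiplicative bijection.

An operator $T\in B(H)$ is *analytic* if $\bigcap_{n\ge1}T^nH=\{0\}$. If $T$ is left invertible, its *Moore–Penrose inverse* $T^\dagger=(T^*T)^{-1}T^*$ is the left inverse that vanishes on $(TH)^\perp$. Such a $T$ has index $-1$ exactly when $TH$ has codimension one. Write $\mathfrak A_T$ for the norm-closed algebra generated by $T$ and $T^\dagger$.

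The main theorem of DeSantis [6, Theorem B] is the following.

**Theorem 1.** *For $i=1,2$, let $T_i\in B(H_i)$ be analytic and left invertible, of index $-1$. If $\phi:\mathfrak A_{T_1}\to\mathfrak A_{T_2}$ is a bounded isomorphism, then there is a bounded invertible operator $V:H_1\to H_2$ such that*
$$\phi(A)=VAV^{-1}\qquad(A\in\mathfrak A_{T_1}).$$

### Previous arguments

The argument in [6] has two stages.

1. Shimorin's duality [11, Proposition 2.7] and a statement about Schauder bases are used to deduce that $\mathfrak A_T$ contains the algebra $K(H)$ of compact operators.
2. The restriction of $\phi$ to $K(H)$ is analysed. This uses the similarity of bounded representations of $K(H)$ to $*$-representations (quoted from Christensen [5]), minimality of the ideal $K(H)$, preservation of rank-one projections, and the description of the $*$-automorphisms of $K(H)$.

The shortest route I know in the literature replaces the second stage by the theorem of Eidelheit [7] and Chernoff [4]: an isomorphism between algebras of Banach space operators that contain all finite-rank operators is implemented by a similarity. Asadi and Khosravi [2] gave a two-page elementary proof of that theorem.

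Both routes need the first stage. Its conclusion holds only under the additional hypothesis that the vectors $T^ne$, with $e\in\ker T^*$ and $n\ge0$, span a dense subspace (Proposition 5). This is the *wandering subspace property*, and analyticity does not imply it. Neither route therefore proves Theorem 1 as stated, and I know of no earlier proof that does.

### What is new

Section 2 proves Theorem 1 in full. It uses only the rank-one operators whose range is one fixed line. We construct intertwiners in both directions and observe that their products are nonzero scalars. No bases, ideal theory, C\*-algebra theory, irreducibility or rank preservation are needed. Beyond elementary Hilbert space geometry, the only result used is the bounded inverse theorem.

Section 3 adds a short argument that gives a stronger statement.

**Theorem 2.** *For $i=1,2$, let $\mathcal A_i\subseteq B(H_i)$ be any norm-closed algebra containing an analytic operator $T_i$ of index $-1$ and some left inverse $L_i$ of $T_i$. Every isomorphism $\phi:\mathcal A_1\to\mathcal A_2$, not assumed continuous, has the form $\phi(A)=VAV^{-1}$ with $V:H_1\to H_2$ bounded and invertible.*

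Section 4 determines exactly when $K(H)\subseteq\mathfrak A_T$ and gives an example where the inclusion fails. It is not used in the proofs of the theorems.

Three ingredients are borrowed, and each is proved here in the form needed. The density argument in Lemma 3 is one half of Shimorin's duality. The formula for the intertwiner in Lemma 4 is classical; compare [2, 4, 10]. The continuity argument in Section 3 is in the style of Bade and Curtis [3] and Johnson [9].

## 2. Proof of Theorem 1

For vectors $x,y$, let $xy^*$ denote the operator $h\mapsto\langle h,y\rangle x$. Then
$$A(xy^*)=(Ax)y^*,\qquad (xy^*)A=x(A^*y)^*,\qquad (xy^*)^*=yx^*,\qquad \|xy^*\|=\|x\|\,\|y\|.$$

**Lemma 3.** *Let $\mathcal A\subseteq B(H)$ be a norm-closed algebra containing an analytic operator $T$ of index $-1$ and a left inverse $L$ of $T$. There is a unit vector $e\in\ker L$ such that $ex^*\in\mathcal A$ for every $x\in H$.*

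*Proof.* The idempotent $I-TL=LT-TL\in\mathcal A$ has kernel $TH$ and range $\ker L$. It therefore has rank one, say $I-TL=ef^*$ with $e\in\ker L$ a unit vector. The closed subspace
$$N=\{x\in H: ex^*\in\mathcal A\}$$
contains $f$. It is invariant under $L^*$, because $e(L^*x)^*=(ex^*)L$. So every $h\in N^\perp$ satisfies
$$Lh\in N^\perp\qquad\text{and}\qquad h-TLh=\langle h,f\rangle e=0.$$
Thus $N^\perp\subseteq TN^\perp$. Iterating gives $N^\perp\subseteq\bigcap_nT^nH=\{0\}$, so $N=H$. ∎

**Lemma 4.** *For $i=1,2$, let $e_i\in H_i$ be a unit vector, and let $\mathcal B_i\subseteq B(H_i)$ be an algebra containing $xe_i^*$ for every $x\in H_i$. Let $\psi:\mathcal B_1\to\mathcal B_2$ be an isomorphism. Then, for some $u\in H_2$, the formula $Xx=\psi(xe_1^*)u$ defines a linear bijection $X:H_1\to H_2$ with $XB=\psi(B)X$ for all $B\in\mathcal B_1$.*

*Proof.* Since $\psi$ and $\psi^{-1}$ are injective, we can choose first $u\in H_2$ and then $v\in H_1$ so that
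$$w:=\psi(e_1e_1^*)u\ne0\qquad\text{and}\qquad \psi^{-1}(we_2^*)v\ne0.$$
Define linear maps $X:H_1\to H_2$ and $Y:H_2\to H_1$ by
$$Xx=\psi(xe_1^*)u,\qquad Yy=\psi^{-1}(ye_2^*)v.$$
Our choices say that $YXe_1\neq0$. Multiplicativity of $\psi$ and $\psi^{-1}$ gives
$$XB=\psi(B)X,\qquad Y\psi(B)=BY\qquad(B\in\mathcal B_1).$$
Hence $YX$ commutes with $\mathcal B_1$, and $XY$ commutes with $\mathcal B_2$.

Any linear map $Z$ on $H_i$ that commutes with $\mathcal B_i$ is scalar, since
$$Zx=Z(xe_i^*)e_i=(xe_i^*)Ze_i=\langle Ze_i,e_i\rangle x .$$
So $YX=cI$ with $c\ne0$, and $XY=dI$. Finally, $cX=XYX=dX$ and $X\neq 0$ give $d=c$. Thus $c^{-1}Y$ is the inverse of $X$. ∎

**Proof of Theorem 1.** Put $\mathcal B_i=\{A^*:A\in\mathfrak A_{T_i}\}$, and define an isomorphism $\psi:\mathcal B_1\to\mathcal B_2$ by $\psi(B)=\phi(B^*)^*$. By Lemma 3, the hypotheses of Lemma 4 hold. The resulting bijection $X$ satisfies
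$$\|Xx\|\le\|\phi\|\,\|u\|\,\|x\|.$$
So $X$ is bounded, and hence so is $X^{-1}$. With $V=(X^{-1})^*$ we obtain
$$\phi(A)=\psi(A^*)^*=(XA^*X^{-1})^*=VAV^{-1}.\qquad ∎$$

## 3. Proof of Theorem 2

Put $\mathcal B_i=\{A^*:A\in\mathcal A_i\}$ and $\psi(B)=\phi(B^*)^*$. Neither lemma assumes continuity of an isomorphism. They give a unit vector $e_1\in\ker L_1$ with $e_1x^*\in\mathcal A_1$ for all $x$, and a linear bijection $X$ with $XB=\psi(B)X$ for all $B\in\mathcal B_1$. As in the proof of Theorem 1, it suffices to show that $X$ is bounded.

The vectors $T_1^ke_1$, $k\ge0$, are linearly independent, because $L_1^n$ sends $T_1^ne_1$ to $e_1$ and annihilates $T_1^ke_1$ for $k<n$. Gram–Schmidt therefore yields an infinite orthonormal sequence $m_n=p_n(T_1)e_1$, $n\ge 1$, where the $p_n$ are polynomials. Since $m_nx^*=p_n(T_1)(e_1x^*)\in\mathcal A_1$, we have $xm_n^*\in\mathcal B_1$ for all $x$ and $n$.

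Suppose that $X$ is unbounded. Choose $x_n\in H_1$ with
$$\|x_n\|\le2^{-n},\qquad \|Xx_n\|>n\|Xm_n\|.$$
The series $B=\sum_n x_nm_n^*$ converges in norm, so $B\in\mathcal B_1$. Also $Bm_n=x_n$. Consequently
$$n\|Xm_n\|<\|XBm_n\|=\|\psi(B)Xm_n\|\le\|\psi(B)\|\,\|Xm_n\|$$
for every $n$. This is impossible once $n\ge\|\psi(B)\|$. ∎

## 4. When does $\mathfrak A_T$ contain the compact operators?

**Proposition 5.** *Let $T\in B(H)$ be analytic and left invertible, of index $-1$. Let $e$ be a unit vector spanning $\ker T^*=\ker T^\dagger$, and put*
$$M=\overline{\operatorname{span}}\{T^ne:n\ge0\}.$$

*(a) If $M=H$, then $K(H)\subseteq\mathfrak A_T$.*

*(b) If $M\ne H$, then $\mathfrak A_T$ omits some rank-one operator. Moreover, $\mathfrak A_T$ has a nonzero ideal whose square is zero.*

*Proof.* By Lemma 3, $\mathfrak A_T$ contains $T^n(ex^*)=(T^ne)x^*$ for all $n$ and $x$. Hence it contains $mx^*$ for all $m\in M$ and $x\in H$. Since $K(H)$ is the closed span of the rank-one operators, (a) follows.

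For (b), note that $M$ is invariant under $T$ and $T^\dagger$, and hence under $\mathfrak A_T$. Take $0\ne k\in M^\perp$. The operator $ke^*$ sends $e\in M$ to $k\notin M$, so $ke^*\notin\mathfrak A_T$. The set
$$J=\{A\in\mathfrak A_T: AH\subseteq M,\ AM=\{0\}\}$$
is a two-sided ideal with $J^2=\{0\}$, and it contains $ek^*\neq 0$. ∎

In case (b), the Eidelheit–Chernoff theorem does not apply. Neither do automatic continuity theorems for semisimple Banach algebras.

Analytic left invertible operators without the wandering subspace property are known; see Anand, Chavan and Trivedi [1] and their references. We include an example that can be checked by hand. A closely related operator is used for a different purpose by Golovanov [8, Section 5].

**Example 6.** Let $(\varepsilon_n)_{n\ge0}$ be an orthonormal basis of $H$. Define
$$T\varepsilon_0=\varepsilon_1-2\varepsilon_2,\qquad T\varepsilon_n=\varepsilon_{n+1}\quad(n\ge1),$$
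$$L\varepsilon_0=0,\qquad L\varepsilon_1=\varepsilon_0+2\varepsilon_1,\qquad L\varepsilon_n=\varepsilon_{n-1}\quad(n\ge2).$$
These are rank-one perturbations of the forward and backward shifts, so they are bounded. On basis vectors one checks that
$$LT=I,\qquad TL=I-\varepsilon_0\varepsilon_0^*.$$
Thus $TH=\varepsilon_0^\perp$, the index of $T$ is $-1$, and $L=T^\dagger$. The operator $T$ is analytic because $T^nH\subseteq\overline{\operatorname{span}}\{\varepsilon_j:j\ge n\}$.

For $n\ge1$ we have $T^n\varepsilon_0=\varepsilon_n-2\varepsilon_{n+1}$. Therefore the nonzero vector
$$k=\sum_{n\ge1}2^{-n}\varepsilon_n$$
is orthogonal to $T^n\varepsilon_0$ for every $n\ge0$. By Proposition 5, $K(H)\not\subseteq\mathfrak A_T$.

This example contradicts the basis theorem [6, Theorem 2.18] and the compact-operator theorem [6, Theorem 4.1]. Since $L^*k=2k$, the Cauchy dual $(T^\dagger)^*$ is not analytic, so the implication (i)⇒(ii) of [6, Theorem A] fails as well.

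The gap originates in [6, Definition 2.17]. There a sequence is taken to be a Schauder basis whenever it has dense span and admits no nontrivial expansion of zero. Those conditions do not ensure that every vector has an expansion. The isomorphism theorem itself holds with no added hypothesis, as Section 2 shows.
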